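\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\trf}{\mathfrak t}
\newcommand{\bu}{\bar u}
\newcommand{\bw}{\bar w}
\newcommand{\bz}{\bar z}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title{\bf Higher local closed forms and factorization\\ of correlation functions in the Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

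\begin{abstract}
We study local operators of the spin-$1/2$ Heisenberg chain modulo lattice differences and commutators with the conserved charges. For the XXX chain and every $p$ we construct a multiplet of local closed $p$-forms which cannot be obtained from closed forms of lower degree. We prove that every local operator reduces to coefficients of exterior products of these forms with the generalized currents, and we express their mean values in Bethe states as determinants. For the XXZ chain with generic anisotropy we prove that the currents and a single two-form suffice for all operators preserving the magnetization. This answers two questions of Fukai and confirms his expectation for the XXZ chain.
\end{abstract}

\section{Introduction}

Local correlation functions of the Heisenberg chain are much simpler than their multiple integral representations suggest. It was observed in \cite{BK} that these integrals factorize. The observation was explained by means of functional equations for the inhomogeneous density matrix \cite{BJMST1} and of the fermionic basis \cite{BJMST2}. The outcome is the theorem of \cite{JMS}, which expresses the correlation functions of the XXZ chain with a disorder parameter through two basic functions. The isotropic limit at non-zero magnetization is singular. Calculations at short distances show that further functions of one variable, called moments, appear in this limit \cite{BGKS,Sato}.

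It was found in \cite{BPP,Poz} that the basic function of two variables is related to the mean values of the generalized currents. Recently Fukai \cite{F1,F2} proposed to derive factorization from the conservation laws alone. Commutators with the conserved charges define a differential on forms whose coefficients are local operators. The mean value of an exterior product of {\it closed} forms is the exterior product of their mean values. Every local charge gives a closed one-form, and every first order commuting deformation of the charges gives a closed two-form. With these forms several operators on three sites of the XXZ chain were treated in \cite{F2}.

Two problems were left open in that paper. The first is whether there exist local closed forms which do not reduce to products of one-forms and two-forms, and how to construct them. The second is whether these products suffice to factorize all local correlation functions, or higher forms are needed in some models. For the generic XXZ chain the products were expected to suffice.

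We solve both problems. New forms exist in every degree already in the XXX chain. The form of degree $p$ is generated by the product $C(u_1)\cdots C(u_p)$, which creates a dual off-shell Bethe vector, multiplied by the Vandermonde determinant. It is needed for the emptiness formation probability on $p$ sites. Together with the currents, these forms account for all local operators. For the generic XXZ chain we prove the expectation of \cite{F2}. The reductions are operator identities and do not refer to a particular state. Precise statements require some notation and are given in section~\ref{main}.

Several known ideas enter the proofs. We write local operators through the monodromy matrix as in \cite{KMT}, and use exchange and reduction relations of inhomogeneous density matrices as in \cite{BJMST1}. The identity which proves closedness is an operator version of the linear system for scalar products found in \cite{BS}. The reduction of observables to exterior products modulo commuting flows has a classical counterpart in the work \cite{NS} on affine Jacobians.

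The plan is the following. Section~\ref{notation} introduces local forms and relates them to the monodromy matrix. In section~\ref{closed} we construct the closed forms and state the results. Section~\ref{indec} shows that the new forms are indecomposable. Section~\ref{compl} proves completeness, and section~\ref{mean} computes the mean values. Two technical statements are proved in Appendix~\ref{app}.

\section{Monodromy matrix and local forms}\label{notation}

\subsection{Notation and conventions}

Let $V=\CC^2$, let ${\rm P}$ be the permutation in $V\otimes V$, and let
\begin{equation*}
R(u)=\begin{pmatrix}1&0&0&0\\0&b&c&0\\0&c&b&0\\0&0&0&1\end{pmatrix},\qquad
b=\frac{\sinh\eta u}{\sinh\eta(u+1)},\qquad c=\frac{\sinh\eta}{\sinh\eta(u+1)}.
\end{equation*}
The anisotropy is $\Delta=\cosh\eta$. We assume that $\sinh\eta\ne0$ or $\eta=0$. The second case is the XXX chain, with $R(u)=(u+{\rm P})/(u+1)$. The matrix $R$ solves the Yang--Baxter equation, $R(0)={\rm P}$, and $R_{21}(-u)R_{12}(u)=1$. The monodromy matrix of the periodic chain of length $L$,
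\begin{equation*}
T_a(u)=R_{aL}(u)\cdots R_{a1}(u)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix},
\end{equation*}
obeys
\begin{equation}\label{RTT}
R_{ab}(u-v)T_a(u)T_b(v)=T_b(v)T_a(u)R_{ab}(u-v).
\end{equation}
The charges are defined by the expansion of the transfer matrix,
\begin{equation*}
\trf(u)=A(u)+D(u)=Ue^{Q(u)},\qquad Q(u)=\sum_{\mu\ge1}u^\mu Q_\mu ,
\end{equation*}
where $U$ is the translation by one site. For fixed $\mu$ and large $L$ the charge $Q_\mu$ is the sum of the translates of a local density independent of $L$ \cite{Lu}. Statements about locality always refer to a fixed order of expansion and sufficiently large $L$.

We denote by $S^\pm,S^z$ the components of the total spin and by $|0\rangle$ the state with all spins up. An operator $O$ has {\it weight} $a$ if $[S^z,O]=aO$. For $\eta=0$ the transfer matrix commutes with the whole algebra $\g=\mathfrak{sl}_2$.

Sets of variables carry a bar, and $\bu_i=\bu\setminus\{u_i\}$. We put
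\begin{equation*}
g(u,v)=\frac1{u-v},\qquad h(u,v)=u-v+1,\qquad f=gh,\qquad W(\bu)=\prod_{i<j}(u_j-u_i).
\end{equation*}
A set in an argument of $f$, $g$, $h$, $\trf$, $B$ or $C$ means the product over this set.

\subsection{Local forms}

Let $\cA$ be the algebra of local operators on the infinite chain and $\tau$ the shift $x\mapsto x+1$. The operators $\p_0=\tau-1$ and $\p_\mu=\ad Q_\mu$, $\mu\geq1$, act on $\cA$ and commute. We put $\p\cA=\sum_{\mu\ge0}\p_\mu\cA$ and write $\equiv$ for equality modulo $\p\cA$.

Following \cite{F2}, a {\it local $p$-form} is a formal sum $\alpha=\sum_I\alpha_I\,dt_I$ over $I=(\mu_1<\dots<\mu_p)$, with coefficients $\alpha_I\in\cA$. The differential and the product are
\begin{equation*}
d\alpha=\sum_{\mu,I}\p_\mu\alpha_I\,dt_\mu\wedge dt_I,\qquad
\alpha\wedge\beta=\sum_{I,J}\alpha_I\,\tau^{[0\in I]}(\beta_J)\,dt_I\wedge dt_J ,
\end{equation*}
where $[0\in I]$ equals $1$ if $0\in I$ and $0$ otherwise. They satisfy the Leibniz rule. Putting $dt_\mu=0$ for $\mu>s$ we obtain the {\it $s$-truncated} complex. Up to the sign of $dt_0$ it is the complex used in \cite{F2}.

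The coefficients of an exact form lie in $\p\cA$. If $\alpha$ is closed, then $\p_\mu\alpha$ is the differential of the contraction of $\alpha$ in the direction $t_\mu$. Thus all $\p_\mu$ act on cohomology by zero. In particular, for closed forms $\alpha\wedge\beta$ is cohomologous to $\alpha\wedge\tau^x\beta$. Let a functional $\phi$ vanish on $\p\cA$ and satisfy $\phi(O\,\tau^xO')\to\phi(O)\phi(O')$ as $x\to\infty$. Then, as in \cite{Z},
\begin{equation}\label{fact}
\phi(\alpha\wedge\beta)=\phi(\alpha)\wedge\phi(\beta)\qquad\text{for closed }\alpha,\beta .
\end{equation}
The same formula holds in non-degenerate eigenstates of a finite chain \cite[Theorem 1]{F2}.

The closed one-forms $\cJ_r$ ($r\ge1$), $\cZ$ and the closed two-form $\cK$ of \cite{F2} are characterized as follows: $(\cJ_r)_0$ is a density of $Q_r$, $\cZ_0=\sigma^z_1$, and $\cK_{0\mu}$ is a density of $\p_\eta Q_\mu$. These conditions fix them up to exact and scalar forms. Indeed, two densities of one operator differ by an element of $\p_0\cA$, and a closed form without $dt_0$ has translation invariant, hence scalar, coefficients.

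\subsection{Forms as functions of spectral parameters}

For $X\in\End(V)^{\otimes\ell}$ and $\bz=\{z_1,\dots,z_\ell\}$ let
\begin{equation*}
\TT(X;\bz)=\tr_{a_1\dots a_\ell}\bigl(X\,T_{a_1}(z_1)\cdots T_{a_\ell}(z_\ell)\bigr).
\end{equation*}
The map $X\mapsto\TT(X;\bz)$ preserves weights, and for $\eta=0$ it commutes with $\g$.

\begin{proposition}\label{local}
The Taylor coefficients of $\TT(X;\bz)\trf(\bz)^{-1}$ at $\bz=0$ are local operators independent of $L$. The constant term is $X$ acting on the sites $1,\dots,\ell$.
\end{proposition}

By a {\it $p$-cochain} we mean an antisymmetric series $F(u_1,\dots,u_p)$ such that $F(\bu)\trf(\bu)^{-1}\in\cA[[\bu]]$. We set
\begin{equation}\label{coch}
(\delta F)(u_0,\dots,u_p)=\sum_{i=0}^p(-1)^i\bigl[\trf(u_i),F(\bu_i)\bigr],\qquad
(F\wedge G)(\bu)=\sum\pm F(\bu_{\rm I})G(\bu_{\rm II}).
\end{equation}
The second sum is taken over partitions of $\bu$ into two subsets of the appropriate sizes, with the sign of the shuffle.

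Conjugation by $\trf(u)$ acts on $\cA[[u]]$ as $\Theta(u)=\tau e^{\ad Q(u)}$. With $E(x)=(e^x-1)/x$ we have
\begin{equation}\label{Theta}
\Theta(u)-1=\sum_{\mu\ge0}c_\mu(u)\p_\mu,\qquad c_0=1,\qquad c_\mu(u)=u^\mu\,\tau E(\ad Q(u))\quad(\mu\ge1).
\end{equation}
To a local form $\alpha$ we associate the cochain
\begin{equation}\label{Gamma}
(\Gamma\alpha)(\bu)=\Bigl(\sum_I\det\bigl(c_{\mu_j}(u_k)\bigr)\,\alpha_I\Bigr)\trf(\bu).
\end{equation}

\begin{proposition}\label{dict}
The map $\Gamma$ is an isomorphism of complexes, and
\begin{equation}\label{coef}
(\Gamma\alpha)(\bu)\,\trf(\bu)^{-1}\equiv\sum_I\det\bigl(u_k^{\mu_j}\bigr)\,\alpha_I .
\end{equation}
For closed $\alpha$ and $\beta$ the cochains $\Gamma(\alpha\wedge\beta)$ and $\Gamma\alpha\wedge\Gamma\beta$ are cohomologous.
\end{proposition}

Both propositions are proved in Appendix~\ref{app}.

\section{Closed forms}\label{closed}

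\subsection{The currents and the anisotropy form}

We first express the known forms through the monodromy matrix. For the currents, a related construction is given in \cite{Poz}. With $R=R_{ab}(u-v)$ put
\begin{equation*}
J_u(v)=\TT(R^{-1}\p_uR;u,v),\qquad K(u,v)=\TT(R^{-1}\p_\eta R;u,v),\qquad Z(u)=A(u)-D(u).
\end{equation*}

\begin{proposition}\label{known}
The cochains $J_z(\cdot)\trf(z)^{-1}$, $K$ and $Z$ are closed. Up to exact and scalar forms they are the images under $\Gamma$ of $\sum_r rz^{r-1}\cJ_r$, $-\cK$ and $\cZ$, respectively.
\end{proposition}

\begin{proof}
The antisymmetry of $K$ follows from unitarity and \eqref{RTT}. Let ${\bf R}=R_{23}R_{13}R_{12}=R_{12}R_{13}R_{23}$, where $R_{ij}=R_{a_ia_j}(u_i-u_j)$. Calculating $\TT({\bf R}^{-1}\p_\eta{\bf R};\bu)$ from the two factorizations and using \eqref{RTT}, we find
\begin{equation*}
K_{12}\trf_3+\trf_2K_{13}+K_{23}\trf_1=\trf_1K_{23}+K_{13}\trf_2+\trf_3K_{12},
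\end{equation*}
where the indices indicate the arguments. This is $\delta K=0$. The same calculation with $\p_{u_1}$ in place of $\p_\eta$ gives $[\trf(u_2),J_{u_1}(u_3)]=[\trf(u_3),J_{u_1}(u_2)]$. The operators $e^\theta A(u)+e^{-\theta}D(u)$ commute for fixed $\theta$, and differentiation at $\theta=0$ gives $\delta Z=0$.

We have $T_b(0)={\rm P}_{b1}U$. Hence $Z(0)U^{-1}=\sigma^z_1$, and for $\p=\p_u$ or $\p=\p_\eta$
\begin{equation*}
\TT(R^{-1}\p R;u,0)\,U^{-1}=\tr_a\bigl(R_{aL}(u)\cdots R_{a2}(u)\,\p R_{a1}(u)\bigr).
\end{equation*}
The translates of this operator add up to $\p\trf(u)$. Now $\p_u\trf\,\trf^{-1}=\sum ru^{r-1}Q_r$ and $\p_\eta\trf\,\trf^{-1}=E(\ad Q)\p_\eta Q$. Comparing with \eqref{Gamma}, where $c_\mu(0)=\delta_{\mu0}$, we obtain the conditions which characterize $\cJ_r$ and $-\cK$.
\end{proof}

\subsection{Higher forms of the XXX chain}

In this subsection $\eta=0$.

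\begin{proposition}\label{ident}
Let $\bw=\{w_0,\dots,w_p\}$ and let $P$ be a polynomial of degree at most $p$. Then
\begin{equation}\label{id}
\sum_{i=0}^p g(w_i,\bw_i)\Bigl(P(w_i)C(\bw_i)\trf(w_i)-\bigl(P(w_i-1)A(w_i)+P(w_i+1)D(w_i)\bigr)C(\bw_i)\Bigr)=0 .
\end{equation}
\end{proposition}

\begin{proof}
The commutation relations of the algebraic Bethe ansatz \cite{KBI} can be written as
\begin{equation*}
C(\bw_i)A(w_i)=\sum_{j=0}^p\frac{f(\bw_j,w_j)}{h(w_i,w_j)}A(w_j)C(\bw_j),\qquad
C(\bw_i)D(w_i)=\sum_{j=0}^p\frac{f(w_j,\bw_j)}{h(w_j,w_i)}D(w_j)C(\bw_j).
\end{equation*}
Multiply them by $g(w_i,\bw_i)P(w_i)$ and sum over $i$. The partial fraction expansion of $P(x)g(x,\bw)$, evaluated at $x=w_j\mp1$, gives
\begin{equation*}
\sum_i\frac{g(w_i,\bw_i)P(w_i)}{h(w_i,w_j)}=\frac{(-1)^pP(w_j-1)}{h(\bw_j,w_j)},\qquad
\sum_i\frac{g(w_i,\bw_i)P(w_i)}{h(w_j,w_i)}=\frac{P(w_j+1)}{h(w_j,\bw_j)} .
\end{equation*}
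Since $f=gh$, we arrive at \eqref{id}.
\end{proof}

Observe that $g(w_i,\bw_i)=(-1)^{p-i}W(\bw_i)/W(\bw)$. Therefore \eqref{id} with $P=1$ says that the cochain $W(\bu)C(\bu)$ is closed. We define the local closed $p$-form
\begin{equation}\label{omega}
\omega_p=\Gamma^{-1}\bigl(W(\bu)\,C(u_1)\cdots C(u_p)\bigr),\qquad \omega_0=1 .
\end{equation}
As $C(\bu)=\TT((\sigma^+)^{\otimes p};\bu)$, it is the highest weight vector of a $\g$-multiplet $\Omega_p$ of closed forms of spin $p$. Proposition~\ref{local} and \eqref{coef} give
\begin{equation}\label{lead}
(\omega_p)_{0,1,\dots,p-1}\equiv\sigma^+_1\cdots\sigma^+_p .
\end{equation}

\subsection{Main results}\label{main}

\begin{theorem}\label{A}
Let $\eta=0$, $p\geq2$ and $p-1\le s\le\infty$. In the $s$-truncated complex, $\omega_p$ is not cohomologous to a linear combination of products of local closed forms of degrees less than $p$. Moreover, none of the operators
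\begin{equation}\label{ops}
\sigma_1^+\cdots\sigma_p^+,\qquad \sigma^z_1\cdots\sigma^z_p,\qquad \prod_{x=1}^p\frac{1+\sigma^z_x}{2}
\end{equation}
is equal modulo $\p\cA$ to a linear combination of coefficients of such products.
\end{theorem}

\begin{theorem}\label{B}
Let $\eta=0$. Every operator on $\ell$ consecutive sites is equal modulo $\p\cA$ to a finite linear combination of coefficients of the forms
\begin{equation}\label{formsB}
\cJ_{r_1}\wedge\dots\wedge\cJ_{r_k}\wedge\omega,\qquad \omega\in\Omega_p,\qquad 2k+p\le\ell .
\end{equation}
\end{theorem}

\begin{theorem}\label{C}
Let $\Delta$ lie outside a certain countable subset of $\CC$. Every operator of weight zero on $\ell$ consecutive sites is equal modulo $\p\cA$ to a finite linear combination of coefficients of the forms
\begin{equation}\label{formsC}
\cJ_{r_1}\wedge\dots\wedge\cJ_{r_k}\wedge\cZ^{e}\wedge\cK^{m},\qquad e\in\{0,1\},\qquad 2k+e+2m\le\ell .
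\end{equation}
\end{theorem}

Theorem~\ref{C} is the statement expected in \cite{F2}. Theorem~\ref{A} shows that it fails at $\Delta=1$, even if all closed one-forms and two-forms are allowed. This explains the factor $\Delta^2-1$ in front of $\sigma^z_1\sigma^z_2\sigma^z_3$ in \cite[eq.~(27)]{F2}.

For $\eta=0$ the forms $\cJ_r$ of Proposition~\ref{known} are $\g$-invariant. Hence an operator of spin $p$ requires only $\Omega_p$ in \eqref{formsB}, and for invariant operators the currents suffice. In section~\ref{mean} we show that the mean value of the weight zero form of $\Omega_p$ in a Bethe state is a product of $p$ explicit scalar one-forms.

We do not determine the exceptional set in Theorem~\ref{C}, and we do not claim a classification of all closed forms.

\section{Indecomposability of the higher forms}\label{indec}

Here we prove Theorem~\ref{A}. Let $\Phi$ be the product functional on $\cA$ whose value on a one-site matrix $y$ is $y_{11}+y_{12}$. On a long periodic chain $\Phi(O)=\langle0|O\,e^{S^-}|0\rangle$. Both $\langle0|$ and $e^{S^-}|0\rangle$ are translation invariant and are annihilated by the charges. Hence $\Phi(\p\cA)=0$, and \eqref{fact} holds for $\Phi$. Moreover, $\Phi$ vanishes on operators of negative weight, and $\Phi(\sigma_1^+\cdots\sigma_p^+)=1$.

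\begin{proposition}\label{div}
Let $\alpha$ be a closed $s$-truncated form of weight $a$, where $1\le a\le s+1$. Then $\Phi(\alpha)$ is divisible by $dt_0\wedge\dots\wedge dt_{a-1}$.
\end{proposition}

\begin{proof}
On the infinite chain consider the Bethe wave function with down spins at $x_1<\dots<x_a$,
\begin{equation*}
\psi(x_1,\dots,x_a)=\frac1{a!}\Sym_{\bar\lambda}\Bigl[\prod_{i<j}f(\lambda_j,\lambda_i)\prod_{j=1}^a\Bigl(\frac{\lambda_j}{\lambda_j+1}\Bigr)^{x_j}\Bigr],
\end{equation*}
where $\Sym$ is the sum over permutations. For arbitrary $\bar\lambda$ it is an eigenfunction of the translation and of all $Q_\mu$, the eigenvalue of $\trf(u)$ being $f(\bar\lambda,u)$ \cite{KBI}.

Put $v_j=1/\lambda_j$. Then $f(\lambda_j,\lambda_i)=1+v_iv_j/(v_i-v_j)$. The poles cancel in the sum, so $\psi$ is a symmetric power series in $\bar v$ with constant term $1$. We regard it as a series in the power sums $\pi_k=\sum_jv_j^k$, $1\le k\le a$.

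For $O$ of weight $a$ the expression $\Phi_{\bar v}(O)=\langle0|O|\psi\rangle$ is a finite sum, and $\Phi_0(O)=\Phi(O)$. We have $\Phi_{\bar v}(\p_\mu O)=\epsilon_\mu\Phi_{\bar v}(O)$, where
\begin{equation*}
\epsilon_0=\prod_j\frac1{1+v_j}-1,\qquad \epsilon_\mu=\frac1\mu\sum_j\Bigl(\frac{v_j^\mu}{(1+v_j)^\mu}-v_j^\mu\Bigr)\quad(\mu\ge1).
\end{equation*}
In both cases $\epsilon_\mu=-\sum_jv_j^{\mu+1}$ up to terms of higher degree. Closedness gives
\begin{equation*}
\Bigl(\sum_{\mu\le s}\epsilon_\mu dt_\mu\Bigr)\wedge\Phi_{\bar v}(\alpha)=0 .
\end{equation*}
Differentiate with respect to $\pi_k$ at the origin. We obtain $\theta_k\wedge\Phi(\alpha)=0$, where $\theta_k+dt_{k-1}$ is a combination of $dt_0,\dots,dt_{k-2}$. Thus $dt_\mu\wedge\Phi(\alpha)=0$ for all $\mu<a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\Phi^{(p)}$ be the projection onto weight $p$ followed by $\Phi$. It vanishes on $\p\cA$. We claim that it also vanishes on any product $\alpha_1\wedge\dots\wedge\alpha_k$ of closed forms of degrees less than $p$.

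The weight components of a closed form are closed. So we may assume that $\alpha_i$ has weight $a_i$ and $\sum a_i=p$. By \eqref{fact} we have to consider $\Phi(\alpha_1)\wedge\dots\wedge\Phi(\alpha_k)$, and we may assume that all $a_i\ge0$. If two weights are positive, then two factors are divisible by $dt_0$. Otherwise $a_i=p$ for some $i$. Then $\Phi(\alpha_i)$ has degree less than $p$ and is divisible by a $p$-form, so it is zero. This proves the claim.

In view of \eqref{lead}, the statements about $\omega_p$ and $\sigma^+_1\cdots\sigma^+_p$ follow. The span of $\p\cA$ and of the coefficients of all the products is stable under $\g$. Finally, $(\ad S^+)^p$ maps each of the other two operators in \eqref{ops} to a non-zero multiple of the first one.
\end{proof}

\section{Completeness}\label{compl}

We prove Theorems~\ref{B} and~\ref{C} together. In the XXX case $G$ denotes any cochain from $\Gamma\Omega_p$. In the XXZ case $G=Z^e\wedge K^m$ with $p=e+2m$, and all operators and tensors are taken of weight zero.

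\subsection{Reduction to generic spectral parameters}

For $\bz=\{z_1,\dots,z_\ell\}$ consider the operators
\begin{equation}\label{red1}
\TT(X';\bz_i)\,\trf(z_i),\qquad \bigl[\trf(z_i),\TT(X';\bz_i)\bigr],\qquad X'\in\End(V)^{\otimes(\ell-1)},
\end{equation}
and
\begin{equation}\label{red2}
\bigl(J_{z_{i_1}}\wedge\dots\wedge J_{z_{i_k}}\wedge G\bigr)(\bz_{\rm II}),\qquad
\bz_{\rm II}=\bz\setminus\{z_{i_1},\dots,z_{i_k}\},\qquad \ell=2k+p .
\end{equation}
Here $i_1<\dots<i_k$, and the product is given by \eqref{coch}. Reordering the monodromy matrices by \eqref{RTT}, we write each of these operators as $\TT(X(\bz);\bz)$. The tensor $X(\bz)$ is meromorphic in $\bz$ and $\eta$, and regular at $\bz=0$. We call these tensors {\it reducible}.

\begin{proposition}\label{generic}
Fix $\eta$. Suppose that for every $\ell$ the reducible tensors span $\End(V)^{\otimes\ell}$ (in the XXZ case, its weight zero part) for generic $\bz$. Then the conclusion of Theorem~\ref{B} (of Theorem~\ref{C}) holds.
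\end{proposition}

\begin{proof}
Let a linear functional $\phi$ vanish on $\p\cA$ and on the coefficients of the forms \eqref{formsB} (respectively \eqref{formsC}) with $\ell=\ell_0$. We must show that $\phi$ vanishes on the operators on $\ell_0$ consecutive sites. Put
\begin{equation*}
\rho_\ell(X)=\phi\bigl(\TT(X;\bz)\trf(\bz)^{-1}\bigr)\in\CC[[\bz]],
\end{equation*}
and extend $\rho_\ell$ linearly over $\CC[[\bz]]$. We prove by induction that $\rho_\ell=0$ for $\ell\le\ell_0$. For $\ell=0$ this is the equality $\phi(1)=0$.

After multiplication by $\trf(\bz)^{-1}$, the operators \eqref{red1} become $Y=\TT(X';\bz_i)\trf(\bz_i)^{-1}$ and $(\Theta(z_i)-1)Y$. The functional $\phi$ vanishes on the first by induction, and on the second by \eqref{Theta}.

Multiply \eqref{red2} by $\trf(\bz)^{-1}$ and move each $\trf(z_{i_j})^{-1}$ to the left until it meets $J_{z_{i_j}}$. This applies operators $\Theta(z_{i_j})$ to the factors which are passed, and by \eqref{Theta} it does not change their cohomology classes. By Propositions~\ref{dict} and~\ref{known}, $\phi$ vanishes on the result.

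Thus $\rho_\ell$ annihilates all reducible tensors. By assumption some maximal minor formed from them is a non-zero element of $\CC[[\bz]]$. This ring has no zero divisors, so $\rho_\ell=0$. It remains to put $\bz=0$ and to use Proposition~\ref{local}.
\end{proof}

\subsection{The classical limit}

The assumption of Proposition~\ref{generic} can be tested far from the origin. Replace $z_i$ by $z_i/\hbar$, put $\eta=\hbar\varepsilon$, and let $\hbar\to0$. The XXX case is $\varepsilon=0$. Up to a scalar term of order $\hbar$ we have $R_{ij}=1+\hbar r_{ij}+O(\hbar^2)$, where
\begin{equation*}
r_{ij}=\frac\varepsilon2\coth\varepsilon(z_i-z_j)\;\sigma^z_i\sigma^z_j+\frac{\varepsilon\,(\sigma^+_i\sigma^-_j+\sigma^-_i\sigma^+_j)}{\sinh\varepsilon(z_i-z_j)}=-r_{ji}.
\end{equation*}
The reordering of monodromy matrices becomes trivial in the limit. The first operators in \eqref{red1} give all tensors with the unit matrix in one of the factors. The quotient by these is $\g^{\otimes\ell}$. In this quotient the other reducible tensors, multiplied by suitable powers of $\hbar$, tend to
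\begin{equation}\label{cl}
\nabla_iX'=\sum_{j\ne i}[r_{ij},X'],\quad X'\in\g^{\otimes(\ell-1)},\qquad\text{and}\qquad
\bigl({\sf J}_{i_1}\wedge\dots\wedge{\sf J}_{i_k}\wedge{\sf G}\bigr)(\bz_{\rm II}).
\end{equation}
Here ${\sf J}_i(z_j)=\p_{z_i}r_{ij}$, and ${\sf G}$ is obtained from $G$ by replacing $K$, $Z$ and $\Gamma\omega_p$ with
\begin{equation*}
{\sf K}(z_i,z_j)=\p_\varepsilon r_{ij},\qquad {\sf Z}(z_i)=\sigma^z_i,\qquad {\sf w}_p(z_1,\dots,z_p)=W(\bz)\,\sigma^+_1\cdots\sigma^+_p .
\end{equation*}
We denote the multiplet generated by ${\sf w}_p$ by ${\sf\Omega}_p$.

These are {\it classical cochains}. They are antisymmetric under simultaneous permutations of arguments and tensor factors, and they may involve additional fixed factors, as ${\sf J}_i$ does. Their product and differential are given by \eqref{coch} with $\nabla_i$ in place of $\ad\trf(z_i)$. The Leibniz rule holds when the additional factors are different. The classical Yang--Baxter equation
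\begin{equation*}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0
\end{equation*}
gives $\delta^2=0$. Its derivatives with respect to $z_1$ and $\varepsilon$ are the equalities $\delta{\sf J}_1=0$ and $\delta{\sf K}=0$. Also $\delta{\sf Z}=[r_{12},\sigma^z_1+\sigma^z_2]=0$. In particular, the product of several ${\sf J}_i$ with an exact cochain is a sum of tensors $\nabla_iX'$.

\begin{proposition}\label{span}
{\rm(a)} In the XXX case the tensors \eqref{cl} span $\g^{\otimes\ell}$ over $\CC(\bz)$.

{\rm(b)} In the XXZ case they span the weight zero part of $\g^{\otimes\ell}$ over $\CC(\bz)((\varepsilon))$.
\end{proposition}

This proposition, which is proved in the next three subsections, implies both theorems. Indeed, it shows that for every $\ell$ some maximal minor formed from reducible tensors is not identically zero. For $\eta=0$ this is the assumption of Proposition~\ref{generic}. In the XXZ case some Taylor coefficient of the minor at $\bz=0$ is a non-zero meromorphic function of $\eta$. Excluding its zeros for all $\ell$, we remove only countably many values of $\Delta$.

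\subsection{Lie algebra cohomology}

Identify $X\in\g^{\otimes\ell}$ with the multilinear function $\tr(X\cdot M_1\otimes\dots\otimes M_\ell)$ of $M_i\in\g$, and write $(M,M')=\tr MM'$. Then $\nabla_i$ is the derivation which sends $M_j$ to $[M_j,\tr_i(M_ir_{ij})]$. For $\varepsilon=0$ we obtain
\begin{equation}\label{rat}
\nabla_iM_j=\frac{[M_i,M_j]}{z_j-z_i},\qquad {\sf J}_i(z_j)=-\frac{(M_i,M_j)}{(z_i-z_j)^2}.
\end{equation}

Let ${\sf C}$ be the space of classical cochains without additional factors which are polynomial in $\bz$. Let $\n=\zeta\g[\zeta]$, let $\n^*$ be its graded dual, and put
\begin{equation*}
a_i(\zeta)=\frac{\zeta M_i}{1-z_i\zeta}=\sum_{k\ge0}z_i^kM_i\,\zeta^{k+1}.
\end{equation*}
The map $c\mapsto c(a_1,\dots,a_p)$ identifies $\Lambda^p\n^*$ with ${\sf C}^p$. For $\varepsilon=0$ formula \eqref{rat} gives $\nabla_ia_j-\nabla_ja_i=[a_i,a_j]$. Hence the differential, which we denote by $\delta_0$ in this case, is minus the Chevalley--Eilenberg differential.

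By the theorem of Garland and Lepowsky \cite{GL} for $\g=\mathfrak{sl}_2$, the $p$-th cohomology of $\Lambda\n^*$ is the irreducible $\g$-module of spin $p$. The cochain ${\sf w}_p$ is closed, as the scalar identity
\begin{equation*}
\sum_{i\ne j}\frac{g(z_i,\bz_i)+g(z_j,\bz_j)}{z_i-z_j}=0,\qquad \bz=\{z_0,\dots,z_p\},
\end{equation*}
shows: its left hand side is proportional to the coefficient of $\sigma^z_j\prod_{k\ne j}\sigma_k^+$ in $\delta_0{\sf w}_p$, and equals the sum of the residues of $g(x,\bz)/(x-z_j)$. It is not exact, because spin $p$ does not occur in ${\sf C}^{p-1}$. Therefore
\begin{equation}\label{GL}
\ker\delta_0|_{{\sf C}^p}={\sf\Omega}_p\oplus\delta_0{\sf C}^{p-1}.
\end{equation}

We use \eqref{GL} in the following way.

\begin{proposition}\label{approx}
Let $H$ be a finite-dimensional $\g$-module, and let $\delta=\delta_0+y\delta_1+\cdots$ be a differential on $({\sf C}\otimes H)[[y]]$. If a $p$-cocycle $c$ is not exact, then
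\begin{equation*}
c=\delta b+y^\nu\bigl(c_0+O(y)\bigr),\qquad 0\ne c_0\in{\sf\Omega}_p\otimes H,
\end{equation*}
for some $b$ and $\nu\ge0$. If $\delta$ commutes with $\g$ and $c$ is a highest weight vector, or if $\delta$ preserves weights and $c$ has weight zero, then $b$ and $c_0$ can be chosen with the same property and the same weight.
\end{proposition}

\begin{proof}
The lowest coefficient of $c$, say that of $y^\nu$, is $\delta_0$-closed. By \eqref{GL} it equals $c_0+\delta_0b_\nu$ with $c_0\in{\sf\Omega}_p\otimes H$. Subtract $y^\nu\delta b_\nu$ from $c$. If $c_0\ne0$ we are done, and otherwise we repeat the step. If the procedure never stopped, $c$ would be exact. By complete reducibility all choices can be made equivariantly.
\end{proof}

\subsection{Proof of Proposition~\ref{span}(a)}

We use induction on $\ell$, the case $\ell=0$ being trivial. Put $y=1/z_\ell$ and $\mathbb F=\CC(z_1,\dots,z_{\ell-1})$. Let $\mathcal N$ be the span of the tensors \eqref{cl} over $\mathbb F((y))$, and let $\mathcal N_0$ be the $\mathbb F$-space of the lowest coefficients of its elements. Both are $\g$-modules. It is enough to show that $\mathcal N_0$ contains $\g^{\otimes\ell}=\g^{\otimes(\ell-1)}\otimes\g$.

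For $i<\ell$ we have $\nabla_iM_\ell=O(y)$. Hence $\mathcal N_0$ contains $\nabla_iX''\otimes\g$ for every tensor $\nabla_iX''$ in the first $\ell-1$ factors. By induction it remains to consider the spaces
\begin{equation}\label{step}
\bigl({\sf J}_{\rm I}\wedge{\sf\Omega}_p\bigr)(\bz_{\rm II})\otimes\g,\qquad {\sf J}_{\rm I}={\sf J}_{i_1}\wedge\dots\wedge{\sf J}_{i_k},
\end{equation}
where $\{z_{i_1},\dots,z_{i_k}\}$ and $\bz_{\rm II}$ form a partition of $\{z_1,\dots,z_{\ell-1}\}$. The space \eqref{step} is an equivariant image of ${\sf\Omega}_p\otimes\g$. This module is the sum of three irreducible components of spins $p+1$, $p$ and $p-1$. For $p=0$ only the first is present. We treat them in turn.

{\it Spin $p+1$.} Expanding the Vandermonde determinant we find
\begin{equation*}
({\sf J}_{\rm I}\wedge{\sf w}_{p+1})(\bz_{\rm II},z_\ell)=y^{-p}\bigl(({\sf J}_{\rm I}\wedge{\sf w}_p)(\bz_{\rm II})\otimes\sigma^++O(y)\bigr).
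\end{equation*}
Thus the image of the highest weight vector of this component lies in $\mathcal N_0$.

{\it Spin $p$.} We have $\nabla_\ell M_j=-y[M_\ell,M_j]+O(y^2)$. Therefore $\mathcal N_0$ contains the image of the equivariant map $X'\mapsto\sum_\kappa x_\kappa X'\otimes x^\kappa$, where $x_\kappa$, $x^\kappa$ are dual bases of $\g$ and $x_\kappa$ acts on $X'$ diagonally. For $p\ge1$ this map sends ${\sf\Omega}_p$ onto the spin $p$ component of ${\sf\Omega}_p\otimes\g$.

{\it Spin $p-1$.} Consider the classical cochains with the additional factor $\ell$ which lie in $({\sf C}\otimes\g)[[y]]$. By \eqref{rat},
\begin{equation*}
\nabla_iM_\ell=[a_i(y),M_\ell],\qquad {\sf J}_\ell(z_i)=-y^2\bigl(M_\ell,a_i'(y)\bigr).
\end{equation*}
Thus $-\delta$ is the Chevalley--Eilenberg differential of $\n$ with coefficients in the evaluation module $\g[[y]]$, on which $a\in\n$ acts as $\ad a(y)$. The cocycle $c={\sf J}_\ell\wedge{\sf w}_{p-1}$ has degree $p$ and is a highest weight vector of spin $p-1$.

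We claim that $c$ is not exact. Extend cochains linearly over $\CC[y]$ and evaluate them on the $p$ elements
\begin{equation*}
\sigma^-\chi_k(\zeta),\qquad \chi_k=\zeta^k(\zeta-y),\qquad k=1,\dots,p .
\end{equation*}
These elements commute and act by zero on the evaluation module. Hence every exact cochain vanishes on them. The value of $c$ is $\pm y^2\sigma^-$ times a determinant, whose $k$-th column consists of $\chi_k'(y)$ and the coefficients of $\zeta,\dots,\zeta^{p-1}$ in $\chi_k$. The last column is $(y^p,0,\dots,0)$, and the complementary minor is triangular with $-y$ on the diagonal. So this value is not zero, and the claim follows.

By Proposition~\ref{approx}, $c=\delta b+y^\nu(c_0+O(y))$, where $c_0$ generates the spin $p-1$ component of ${\sf\Omega}_p\otimes\g$. Both $({\sf J}_{\rm I}\wedge c)(\bz_{\rm II})$ and $({\sf J}_{\rm I}\wedge\delta b)(\bz_{\rm II})$ belong to $\mathcal N$. Hence $({\sf J}_{\rm I}\wedge c_0)(\bz_{\rm II})\in\mathcal N_0$, which completes the induction.\qed

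\subsection{Proof of Proposition~\ref{span}(b)}

The difference $r_{ij}-r_{ij}|_{\varepsilon=0}$ is a power series in $\varepsilon$ with coefficients polynomial in $\bz$. Hence $\delta=\delta_0+O(\varepsilon)$ is a differential on ${\sf C}[[\varepsilon]]$, and ${\sf G}={\sf Z}^e\wedge{\sf K}^m$ is a cocycle in this complex.

Put all $M_i$ equal to $\sigma^z$. Then all $\nabla_iM_j$ vanish, and so does every exact cochain. The value of ${\sf G}$ is a non-zero multiple of the Pfaffian of the matrix
\begin{equation*}
\p_\varepsilon\bigl(\varepsilon\coth\varepsilon(z_i-z_j)\bigr),
\end{equation*}
bordered by a row and a column of $\pm1$ if $e=1$. The entries have poles at $\varepsilon(z_i-z_j)={\rm i}\pi$. Only one term of the Pfaffian is singular on all the hypersurfaces $\varepsilon(z_{2j-1}-z_{2j})={\rm i}\pi$, $1\le j\le m$. Thus the Pfaffian is not zero, and ${\sf G}$ is not exact.

Apply Proposition~\ref{approx} with $H=\CC$ and $y=\varepsilon$. We get ${\sf G}=\delta b+\varepsilon^\nu(c_0+O(\varepsilon))$, where $c_0$ spans the weight zero part of ${\sf\Omega}_p$. Multiply this equality by ${\sf J}_{i_1}\wedge\dots\wedge{\sf J}_{i_k}$. It follows that the lowest coefficients of linear combinations of the XXZ tensors \eqref{cl} include all the XXX tensors \eqref{cl} of weight zero. By part (a) the latter span the weight zero part of $\g^{\otimes\ell}$.\qed

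\section{Explicit formulas for the mean values}\label{mean}

Let $\eta=0$. For an operator of weight zero we need in \eqref{formsB} only the forms $\omega_p^0=(\ad S^-)^p\omega_p$. The mean values of the currents in Bethe states are known \cite{BPP}, so it remains to find those of $\omega_p^0$.

Let $\bar\lambda$ be a set of $n$ distinct numbers different from $0$ and $-1$, and put
\begin{equation*}
q(u)=\prod_{j=1}^n(u-\lambda_j),\qquad {\sf d}(u)=\Bigl(\frac u{u+1}\Bigr)^L,\qquad \Lambda(u)=\frac{q(u-1)+{\sf d}(u)q(u+1)}{q(u)} .
\end{equation*}
Assume that $\bar\lambda$ solves the Bethe equations $q(\lambda_k-1)+{\sf d}(\lambda_k)q(\lambda_k+1)=0$ with non-zero Jacobian. Let $|\Psi\rangle=B(\bar\lambda)|0\rangle$ and $\langle\Psi|=\langle0|C(\bar\lambda)$, and assume that $\langle\Psi|\Psi\rangle\neq0$. Then $|\Psi\rangle$ is the highest weight vector of a multiplet of spin $L/2-n$, on which $\trf(u)=\Lambda(u)$.

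Introduce the Baxter operator
\begin{equation*}
(\mathcal BP)(u)=\Lambda(u)P(u)-P(u-1)-{\sf d}(u)P(u+1).
\end{equation*}
For $P=q(u)/(u-\lambda_j)$ the values $(\mathcal BP)(\lambda_k)$ form the Jacobi matrix of the Bethe equations. Hence $P\mapsto\bigl((\mathcal BP)(\lambda_k)\bigr)_{k=1}^n$ is a bijection from the polynomials of degree less than $n$ onto $\CC^n$. We can therefore choose monic polynomials $P_j$ of degree $n+j$ such that $\mathcal BP_j$ vanishes on $\bar\lambda$. For $1\le j\le L-2n$ we define scalar one-forms $\varphi_j=\sum_\mu\varphi_{j\mu}dt_\mu$ by
\begin{equation*}
\sum_{\mu\ge0}\varphi_{j\mu}u^\mu=\frac{(\mathcal BP_j)(u)}{j\,(L-2n+1-j)\,q(u)\Lambda(u)} .
\end{equation*}

\begin{proposition}\label{meanv}
Let $\langle\,\cdot\,\rangle$ be the normalized mean value in any non-zero state $(S^-)^k|\Psi\rangle$, and let $\Sigma_p=(\ad S^-)^p(S^+)^p$. Then
\begin{equation}\label{det}
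\langle\omega^0_p\rangle=\langle\Sigma_p\rangle\;\varphi_1\wedge\dots\wedge\varphi_p
\end{equation}
for $p\le L-2n$, and $\langle\omega^0_p\rangle=0$ for $p>L-2n$. For each coefficient of $\omega_p^0$ this holds as soon as $L$ exceeds a bound independent of the state.
\end{proposition}

\begin{proof}
By the Wigner--Eckart theorem the mean value of $\Gamma\omega_p^0$ vanishes for $p>L-2n$. For $p\le L-2n$ it equals $\langle\Sigma_p\rangle F(\bu)$, where
\begin{equation*}
F(\bu)=W(\bu)\,\frac{\langle\Psi|C(\bu)(S^-)^p|\Psi\rangle}{\langle\Psi|(S^+)^p(S^-)^p|\Psi\rangle}.
\end{equation*}

Consider the antisymmetric function $\tilde F(\bw)=W(\bw)\langle0|C(\bw)(S^-)^p|\Psi\rangle$ of $n+p$ variables. Following \cite{BS}, we determine it from linear equations. Take the matrix element of \eqref{id}, written for $n+p+1$ variables, between $\langle0|$ and $(S^-)^p|\Psi\rangle$. It gives
\begin{equation}\label{wedge}
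\mathcal BP\wedge\tilde F=0\qquad\text{for}\quad\deg P\le n+p .
\end{equation}
For a monic polynomial $P$ of degree $m$ and $u\to\infty$ we have
\begin{equation*}
\frac{P(u-1)+{\sf d}(u)P(u+1)}{P(u)}=1+{\sf d}(u)+\frac{m(m-1-L)}{u^2}+O(u^{-3}).
\end{equation*}
Applying this to $q$ and to $P_j$ we find
\begin{equation}\label{asym}
\frac{(\mathcal BP_j)(u)}{q(u)}=j\,(L-2n+1-j)\,u^{j-2}\bigl(1+O(u^{-1})\bigr),\qquad 1\le j\le L-2n .
\end{equation}

The $n+p$ functions $\mathcal B1,\dots,\mathcal Bu^{n-1},\mathcal BP_1,\dots,\mathcal BP_p$ are linearly independent. This follows by evaluation on $\bar\lambda$ and from \eqref{asym}. By \eqref{wedge}, $\tilde F$ is proportional to their exterior product. Put the first $n$ variables equal to $\bar\lambda$. The determinant becomes block triangular, and we obtain
\begin{equation*}
F(\bu)={\rm const}\cdot\det\left(\frac{(\mathcal BP_j)(u_k)}{j\,(L-2n+1-j)\,q(u_k)}\right)_{j,k=1}^p .
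\end{equation*}
Since $C(u)=S^+/u+O(u^{-2})$, the leading term of $F$ at infinity is $W(\bu)/(u_1\cdots u_p)$. By \eqref{asym} the constant equals $1$. It remains to divide by $\prod_k\Lambda(u_k)$ and to use \eqref{coef}.
\end{proof}

Suppose that such a Bethe state is non-degenerate in its magnetization sector, in the sense of \cite[Theorem 1]{F2}. Then Theorem~\ref{B} and \eqref{det} express each of its local correlation functions as a linear combination of determinants multiplied by $\langle\Sigma_p\rangle$. Every determinant has $k$ rows of current mean values $\langle(\cJ_r)_\mu\rangle$ and $p$ rows $\varphi_{j\mu}$. The coefficients of the combination depend neither on the state nor on the length of the chain, provided the chain is long enough for the given operator.

\appendix

\section{Locality and comparison of the complexes}\label{app}

\begin{proof}[Proof of Proposition~\ref{local}]
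For $X=x\otimes X'$ we have
\begin{equation*}
\TT(X;\bz)\trf(\bz)^{-1}=\TT(x;z_1)\trf(z_1)^{-1}\cdot\Theta(z_1)\bigl(\TT(X';\bz_1)\trf(\bz_1)^{-1}\bigr).
\end{equation*}
Since $\Theta(0)=\tau$, it is enough to treat $\ell=1$. By linearity we may assume that $x$ is invertible. Then $\TT(x;z)=x_1\tilde\trf(z)$, where $\tilde\trf$ is the transfer matrix in which $R_{a1}$ is replaced by $x_1^{-1}R_{a1}x_a$. This matrix is again equal to ${\rm P}_{a1}$ at $z=0$.

Now recall the locality argument of \cite{Lu}. Modulo $z^L$, the operator $U^{-1}\tilde\trf(z)$ is a cyclically ordered product of nearest neighbor factors $1+O(z)$. Every term of order less than $L$ in its logarithm omits some bond, so it can be computed by the Campbell--Hausdorff formula. It is therefore a multiple commutator supported on a connected cluster of bonds, of size bounded by the order.

Consequently $\tilde\trf(z)=Ue^{Q(z)+Y(z)}$, where the coefficients of $Y$ come from the clusters containing the modified factor. They are local and independent of $L$. The same is true of the coefficients of $e^{Q+Y}e^{-Q}$, because this series is a sum of products of the operators $(\ad Q)^kY$. Finally, $\TT(x;z)\trf(z)^{-1}=x_1\,\tau(e^{Q+Y}e^{-Q})$.
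\end{proof}

\begin{proof}[Proof of Proposition~\ref{dict}]
Identify a cochain $F$ with $F(\bu)\trf(\bu)^{-1}\in\cA[[\bu]]$. Then $\delta$ is exterior multiplication by $\Theta(u)-1$, and the product is
\begin{equation}\label{cup}
\sum\pm F(\bu_{\rm I})\cdot\Bigl(\prod_{u\in\bu_{\rm I}}\Theta(u)\Bigr)G(\bu_{\rm II}).
\end{equation}
The map $\Gamma$ is the substitution $dt_\mu\mapsto c_\mu(u)$, so it is a chain map by \eqref{Theta}. It is bijective because $c_0=1$ and $c_\mu=u^\mu\tau+O(u^{\mu+1})$. On $\cA/\p\cA$ the operator $c_\mu(u)$ acts as $u^\mu$, which gives \eqref{coef}.

Let ${\sf H}=\CC[\tau^{\pm1},\p_1,\p_2,\dots]$ be the Hopf algebra in which $\tau$ is group-like and the $\p_\mu$, $\mu\ge1$, are primitive. Both complexes and the map $\Gamma$ make sense with coefficients in any ${\sf H}$-module $N$. The complex of forms is ${\rm Hom}_{\sf H}({\sf P},N)$, where ${\sf P}$ is the Koszul resolution of the trivial module.

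The product of forms and the product \eqref{cup} define two pairings of the complexes with coefficients in $N$ and $N'$, with values in the complex with coefficients in $N\otimes N'$. Both are natural in $N$ and $N'$, satisfy the Leibniz rule, and agree in degree zero. They are therefore induced by two ${\sf H}$-linear chain maps ${\sf P}\to{\sf P}\otimes{\sf P}$ which lift the identity of $\CC$. Since ${\sf P}$ is projective and ${\sf P}\otimes{\sf P}$ is a resolution, these maps are homotopic. Hence the two products agree in cohomology.
\end{proof}

\end{document}
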